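\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf THE EXACT AMPLITUDE OF LEPTON-PAIR\\ \medskip
PRODUCTION IN ULTRARELATIVISTIC ION\\ \medskip
COLLISIONS AND ITS INFRARED STABILITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf ABSTRACT}\\
\noindent
{\small The Watson series for the time-ordered amplitude of lepton-pair production by two ultrarelativistic ions is summed in closed form, to all orders in both charges. After a Fourier transformation in rapidity, the sum is a linear-fractional function of one unitary operator, a group commutator of the two eikonal factors. Infrared stability is proved in every order of perturbation theory, and the amplitude is expanded in explicit infrared stable terms. If at least one ion has $Z\le 82$, this expansion converges geometrically at all impact parameters, and the whole amplitude approaches its unscreened limit with an error at most linear in the screening parameters.}

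\section{Introduction}

The amplitude of the process
\begin{equation}\label{reac}
Z_1+Z_2\to Z_1+Z_2+e^++e^-
\end{equation}
depends on two parameters $\eta_j=Z_j\alpha$, and for heavy ions neither of them is small.

The Dirac equation in the field of two fully contracted ions was solved in \cite{SW,BM,Eich}. As explained in \cite{BGMP,Aste}, this retarded solution gives the mean number of pairs, whereas the amplitude for exactly one pair requires the Feynman propagator. The Watson series for that propagator does not terminate, and in \cite{BGMP} it was regarded as impossible to sum exactly.

Partial results are known. One of the ions was treated in lowest order in \cite{ISS,LM}, and Feynman diagrams (FD) with two photons from each ion were calculated in \cite{BGKN}. Sissakian, Tarasov, Torosyan and Voskresenskaya \cite{STTV} extracted from the first Watson terms an infrared stable amplitude with an error of order $(\eta_1\eta_2)^3$, and conjectured that the unstable parts cancel in higher orders too. Gevorkyan and Tarasov \cite{GT} checked the cancellation for up to four photons attached to one ion and any number attached to the other. An expression valid through the ninth order in $\alpha$ was given in \cite{VSTT}, with infrared stability taken as a hypothesis. We know of no explicit result beyond these orders. Recent phenomenology \cite{LTWZ} inserts one eikonal factor per ion into the Born amplitude.

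Here we sum the whole series. The result is Eq.~(\ref{main}). From it we derive the conjectured cancellation in all orders and the general term of an infrared stable expansion, whose first term is the amplitude of \cite{STTV}. We then prove that this expansion converges for physical charges, including Au+Au and Pb+Pb collisions.

Our starting point is a basis of boost eigenstates, which was used for the retarded problem in \cite{GeT}. That a pair amplitude is a ratio of two blocks of the one-particle evolution operator is a general fact of external field theory (see \cite{Aste}); the task here is to evaluate and control this ratio. An expansion in commutators was proposed for colliding QCD shock waves in \cite{Bal}.

\section{Watson series and the boost invariance}

We use the model and the normalization of \cite{STTV}. Let $p_1$ and $p_2$ be the positron and electron momenta. The amplitude, divided by the vacuum-to-vacuum amplitude, is $A=\bar u(p_2)T(p_2,-p_1)v(p_1)$, where
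\begin{equation}\label{watson}
T=T_1+T_2-T_1GT_2-T_2GT_1+T_1GT_2GT_1+T_2GT_1GT_2-\ldots
\end{equation}
Each propagator $G(k)=(2\pi)^{-4}(\hat k+m)/(k^2-m^2+i0)$ is integrated over $d^4k$, and
\begin{equation}\label{T1}
T_1(p,p')=i(2\pi)^3\delta(p_+-p'_+)\,
\langle\vec p_T|\theta(p_+)(1-S_1)-\theta(-p_+)(1-S_1^{-1})|\vec p\,'_T\rangle\,\gamma_+ .
\end{equation}
Here $p_\pm=p_0\pm p_z$ and $\gamma_\pm=\gamma_0\pm\gamma_z$. The matrix $T_2$ has $S_2,p_-,\gamma_-$ in place of $S_1,p_+,\gamma_+$. The unitary operator $S_j$ multiplies a function of the transverse position $\vec b$ by $e^{i\chi_j(\vec b)}$, where
\begin{equation}\label{chi}
\chi_j(\vec b)=2\eta_j\int d^2b'\rho_j(\vec b')\,K_0\big(\lambda_j|\vec b-\vec B_j-\vec b'|\big).
\end{equation}
The $\vec B_j$ are the impact parameters and the $\lambda_j$ are the screening parameters. The charge profile $\rho_j$ is either a $\delta$-function, as in \cite{STTV}, or a bounded axially symmetric probability density of compact support.

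Let $\chi_j^0$ be obtained from (\ref{chi}) by the replacement $K_0(\lambda r)\to-\ln(mr)$. The value $\lambda_j=0$ will always mean $\chi_j=\chi_j^0$. The difference $\chi_j-\chi^0_j$ diverges as $\lambda_j\to0$, which makes the separate terms of (\ref{watson}) infrared unstable. With $r_j=|\vec b-\vec B_j|$ and a tilde for the Fourier transform, we have
\begin{equation}\label{three}
|\tilde\chi_j(\vec q)|\le\frac{4\pi\eta_j}{q^2},\qquad
\Big|r_j\frac{d\chi_j}{dr_j}\Big|\le2\eta_j,\qquad
|\nabla(\chi_j-\chi_j^0)|\le2\eta_j\lambda_j .
\end{equation}
The first bound follows from the transform $2\pi/(q^2+\lambda^2)$ of $K_0$. For the second, integrate $(\lambda^2-\Delta)\chi=4\pi\eta\rho$ over a disc: $-2\pi r\chi'$ is then a difference of two numbers lying in $[0,4\pi\eta]$. The third follows from $0\le1/x-K_1(x)\le1$, which holds because $xK_1(x)=\int_0^\infty e^{-\sqrt{x^2+t^2}}dt$ lies between $e^{-x}$ and $1$.

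On spinor functions of the transverse momentum $\vec k$ we introduce the operators
\begin{equation}
\begin{gathered}
H=\gamma_0(m+\vec\gamma_T\vec k),\qquad \mu=h^2=H^2=m^2+\vec k^2,\qquad V=H/h,\\
\zeta=\gamma_0\gamma_z,\qquad \Lambda_\pm=\tfrac12(1\pm\zeta),\qquad \Pi_\pm=\tfrac12(1\pm V).
\end{gathered}
\end{equation}
They satisfy $V^2=1$ and $V\zeta=-\zeta V$. The symbol $\|\cdot\|$ denotes the norm in $L^2(\mathbb R^2,\mathbb C^4)$ and the corresponding operator norm.

Since $\gamma_\pm^2=0$, only the part $\nu=m-\vec\gamma_T\vec k=H\gamma_0$ of $\hat k+m$ contributes between $T_1$ and $T_2$. Also $\gamma_\pm=2\gamma_0\Lambda_\pm$ and $d^4k=\frac12dk_+dk_-d^2k$. Let one real variable $x$ stand for $k_+$ on the $\Lambda_+$ components and for $k_-$ on the $\Lambda_-$ components. Put $\hat S=\Lambda_+S_1+\Lambda_-S_2$ and
\begin{equation}
\tau=\theta(x)(1-\hat S)-\theta(-x)(1-\hat S^{-1}),\qquad
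({\cal G}\psi)(x)=\frac{i}{2\pi}\int\frac{H\psi(x')\,dx'}{xx'-\mu+i0}.
\end{equation}
As $H$ interchanges $\Lambda_+$ and $\Lambda_-$, the product $\tau({\cal G}\tau)^{n-1}$ contains both alternating strings of length $n$ in (\ref{watson}). Collecting the numerical factors, we get
\begin{equation}\label{weq}
A=2i(2\pi)^3u^\dagger(p_2)\,{\cal T}(p_2,-p_1)\,v(p_1),\qquad
{\cal T}=\tau-\tau{\cal G}{\cal T}.
\end{equation}
The Watson series is the iteration of this equation. When the iteration diverges, the amplitude is defined by the equation itself.

Boost invariance suggests the unitary Mellin transformation
\begin{equation}\label{mellin}
\psi(\pm x)=\int\frac{d\omega}{\sqrt{2\pi x}}\,(x/h)^{i\omega\zeta}\,\psi_\pm(\omega),\qquad x>0 .
\end{equation}
To apply $\cal G$ to it, substitute $|x'|=\mu t/|x|$ and use
\[
\frac{i}{2\pi}\int_0^\infty\frac{t^{-1/2-is}dt}{t-1+i0}=\frac{e^{\pi s}}{2\cosh\pi s},\qquad
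\frac{i}{2\pi}\int_0^\infty\frac{t^{-1/2-is}dt}{-t-1}=\frac{-i}{2\cosh\pi s}.
\]
Both operators become diagonal in $\omega$. On the pair $(\psi_+,\psi_-)$ they act as
\begin{equation}\label{matr}
{\cal G}=\frac1{2c}\begin{pmatrix}E&-i\\-i&E\end{pmatrix}V,\qquad
\tau=\begin{pmatrix}1-S&0\\0&S^{-1}-1\end{pmatrix},
\end{equation}
where
\begin{equation}
c=\cosh\pi\omega,\qquad E=e^{\pi\omega\zeta},\qquad
S=\Lambda_+h^{i\omega}S_1h^{-i\omega}+\Lambda_-h^{-i\omega}S_2h^{i\omega}.
\end{equation}
In particular $\|{\cal G}\|\le1$, so the iteration converges if $\sup|\chi_j|<1$ for both ions.

Let $y_{1,2}$ be the rapidities and $h_{1,2}$ the transverse masses of the leptons. The free Dirac equation gives
\[
u=\sqrt{2h_2}\,e^{\zeta y_2/2}w_2,\quad v=\sqrt{2h_1}\,e^{\zeta y_1/2}w_1,\quad
V(\vec p_{2T})w_2=w_2,\quad V(-\vec p_{1T})w_1=-w_1 .
\]
The factors in front of $w_{1,2}$ equal $\sqrt{2|x|}$, and $(|x|/h)^{i\omega\zeta}=e^{i\omega y}$ on the mass shell. Hence
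\begin{equation}\label{Aom}
A=16\pi^2i\int d\omega\,e^{i\omega(y_2-y_1)}\,
w_2^\dagger\langle\vec p_{2T}|\Pi_+{\cal T}_{+-}(\omega)\Pi_-|-\vec p_{1T}\rangle w_1 ,
\end{equation}
where ${\cal T}_{+-}$ is the upper right entry of $\tau(1+{\cal G}\tau)^{-1}$.

\section{The exact $e^+e^-$-production amplitude}

We have to solve the system $(1+{\cal G}\tau)\psi=\phi$ at fixed $\omega$. Besides the unitarity of $S$, we need only the relations
\begin{equation}
V^2=1,\qquad VE=E^{-1}V,\qquad SE=ES,\qquad E+E^{-1}=2c .
\end{equation}
Make the invertible change of unknowns
\[
f=E\psi_++iS^{-1}\psi_-,\qquad g=E^{-1}\psi_+-iS^{-1}\psi_- .
\]
The components of $\Psi=\tau\psi$ then satisfy
\begin{equation}\label{Psi}
\begin{gathered}
2c\Psi_+=(1-S)(f+g),\qquad 2ic\Psi_-=(1-S)(E^{-1}f-Eg),\\
E^{-1}\Psi_+-i\Psi_-=(1-S)g .
\end{gathered}
\end{equation}
The first row of the system is $2c\psi_++V(E^{-1}\Psi_+-i\Psi_-)=2c\phi_+$. The combination of the two rows with coefficients $E^{-1}$ and $-i$ is
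\[
E^{-1}\psi_+-i\psi_--iV\Psi_-=E^{-1}\phi_+-i\phi_- .
\]
Since $\psi_-=S^{-1}\psi_--\Psi_-$, its left side equals $g+2i\Pi_-\Psi_-$. The system is therefore equivalent to
\begin{gather}
f=VSg-2\Pi_+g+2c\phi_+,\label{e1}\\
cg+\Pi_-(1-S)(E^{-1}f-Eg)=c\,(E^{-1}\phi_+-i\phi_-).\label{e2}
\end{gather}

The $\Pi_+$ projection of (\ref{e2}) gives $\Pi_+g$ directly. It remains to invert the operator that acts on $\Pi_-g$ after $f$ is eliminated. To find this operator, take $Vg=-g$ and $f=VSg$. Then
\[
(1-S)(E^{-1}f-Eg)=(1+V)ESg-Eg-E^{-1}SVSg .
\]
The projector $\Pi_-$ annihilates the first term, and $\Pi_-Eg=cg$. So the left side of (\ref{e2}) equals $-\frac12Mg$, where
\begin{equation}
M=E^{-1}X+EX',\qquad X=SVS,\qquad X'=VXV .
\end{equation}
The operator $M$ commutes with $V$. It factorizes as $M=(E+E^{-1}W)X'$, with
\begin{equation}\label{W}
W(\omega)=XX'^{-1}=S\,(VSV)\,S^{-1}(VSV)^{-1}.
\end{equation}
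This group commutator is unitary, commutes with $E$, and obeys $VWV=W^{-1}$. Consequently
\begin{equation}\label{N}
(E+E^{-1}W)^\dagger(E+E^{-1}W)=4c^2-N,\qquad N=2-W-W^{-1}.
\end{equation}
Since $0\le N\le4$, the operator $M$ has a bounded inverse for every $\omega\ne0$.

In (\ref{Aom}) we need the case $\phi_+=0$, $V\phi_-=-\phi_-$. Then $\Pi_+g=0$, $f=VSg$ and $g=2icM^{-1}\phi_-$. Using (\ref{Psi}) and $\Pi_+V=\Pi_+$, we find
\[
\Pi_+\Psi_+=\frac{\Pi_+(1-S+VS-X)g}{2c}=-\frac{\Pi_+Xg}{2c}
=\frac{(X'-X)g}{4c}=\frac i2(X'-X)M^{-1}\phi_- .
\]

Thus, {\it for arbitrary charges and every $\omega\neq0$ the Watson equation has a unique solution, and the amplitude is}
\begin{equation}\label{main}
\boxed{\begin{gathered}
A=w_2^\dagger\langle\vec p_{2T}|{\cal A}(y_2-y_1)|-\vec p_{1T}\rangle w_1,\\
{\cal A}(y)=-8\pi^2\int_{-\infty}^{\infty} d\omega\,e^{i\omega y}\,\Pi_+F(\omega)\Pi_-,\qquad
F(\omega)=\frac{1-W(\omega)}{e^{\pi\omega\zeta}+e^{-\pi\omega\zeta}\,W(\omega)} .
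\end{gathered}}
\end{equation}

To estimate $F$, let $\kappa>0$ be any number such that
\begin{equation}\label{kappa}
\|N\|\le4c^2(1-\kappa^2).
\end{equation}
Then (\ref{N}) gives
\begin{equation}\label{Fb}
\|(E+E^{-1}W)^{-1}\|\le\frac1{2c\kappa},\qquad\|F\|\le\frac1{c\kappa}.
\end{equation}
The value $\kappa=|\tanh\pi\omega|$ is always allowed. The integral in (\ref{main}) therefore converges exponentially at infinity. Its convergence at $\omega=0$ is treated in Section 6.

\section{The infrared stability in all orders}

Put $Q=Q_\omega=V\mu^{-i\omega}$. On the $\Lambda_+$ components Eq.~(\ref{W}) reads $W=h^{i\omega}\Omega h^{-i\omega}$, with $\Omega=S_1QS_2Q^{-1}S_1^{-1}QS_2^{-1}Q^{-1}$. The $\Lambda_-$ part follows from $W=VW^{-1}V$, so it is enough to estimate $\Omega^{\pm1}$. As $S_1$ and $S_2$ commute,
\begin{equation}\label{Om}
\Omega=Q[S_1]\;Q[S_1S_2]^{-1}\,Q[S_2]\;Q^{-1},\qquad Q[U]\equiv UQU^{-1}.
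\end{equation}
Constant phases of $S_j$ drop out of this expression. We must still control the non-constant part of $\chi_j-\chi^0_j$, which is not small at distances of order $1/\lambda_j$.

Let $U=e^{i\vartheta(\vec b)}$ with real $\vartheta$, so that $\|[H,U]\|=\sup|\nabla\vartheta|$. In the representation
\[
Q_\omega=\frac{\cosh\pi\omega}{\pi}\int_0^\infty dt\,t^{-2i\omega}\Big(\frac1{H+it}+\frac1{H-it}\Big)
\]
the commutator of each resolvent with $U$ has norm at most $\sup|\nabla\vartheta|/(m^2+t^2)$. Hence $\|[Q_\omega,U]\|\le\cosh(\pi\omega)\sup|\nabla\vartheta|/m$. Next, $Q_\omega=(Q_{\omega/n})^n$ for odd $n$. Choose an odd $n$ with $\pi|\omega|\le n\le\pi|\omega|+2$. Since $\cosh1<1.55$,
\begin{equation}
\|Q[U]-Q\|\le5(1+|\omega|)\sup|\nabla\vartheta|/m .
\end{equation}
We apply this to $\vartheta=\chi_j-\chi_j^0$ and use (\ref{three}). Each ion enters two factors of (\ref{Om}), so the screened and unscreened operators satisfy
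\begin{equation}\label{dW}
\|W^\lambda-W^0\|\le20(1+|\omega|)\,\varepsilon,\qquad
\varepsilon=\frac{\eta_1\lambda_1+\eta_2\lambda_2}{m}.
\end{equation}
Finally, $F=-E+(1+E^2)(E+E^{-1}W)^{-1}$ implies
\[
F^\lambda-F^0=2c\,(E+E^{-1}W^\lambda)^{-1}(W^0-W^\lambda)(E+E^{-1}W^0)^{-1}.
\]
If (\ref{kappa}) holds with the same $\kappa$ for $W^\lambda$ and $W^0$, we obtain
\begin{equation}\label{dF}
\|F^\lambda(\omega)-F^0(\omega)\|\le\frac{10\,(1+|\omega|)}{\kappa^2\cosh\pi\omega}\,\varepsilon .
\end{equation}

Thus, {\it for arbitrary charges and every $\omega\ne0$ the exact amplitude is infrared stable. The limit is uniform in the impact parameters and does not depend on how $\lambda_1$ and $\lambda_2$ tend to zero.}

To pass from the sum to the separate orders of perturbation theory we need a bound for complex charges. We use the following form of the Schur test. If an integral operator $I$ in the plane has a kernel bounded by $\beta(|\ln(r/r')|)/|\vec r-\vec r\,'|^2$, then
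\begin{equation}\label{schur}
\|I\|\le\int d^2r'\,\frac{r}{r'}\,\frac{\beta(|\ln(r/r')|)}{|\vec r-\vec r\,'|^2}
=2\pi\int_0^\infty\frac{\beta(s)\,ds}{\sinh s}.
\end{equation}

For $|\omega|\le1$ the $n$-th derivatives of $Q_\omega(\vec k)$ are bounded by $C_nk^{-n}$. The position space kernel of such a multiplier obeys $|Q(\vec b)|\le C/b^2$ (\cite{Stein}, Ch.~VI, \S4). For $U=S_1$, $S_2$ or $S_1S_2$, the kernel of $Q[U]-Q$ is $Q(\vec b-\vec b')\,[U(\vec b)/U(\vec b')-1]$. Let the charges be complex, with $|\eta_j|\le\eta_0\le1/8$, and put $s_j=|\ln(r_j/r_j')|$. By (\ref{three}) and convexity,
\[
|U(\vec b)/U(\vec b')-1|\le e^{2\eta_0(s_1+s_2)}-1\le\tfrac12\sum_j\big(e^{4\eta_0s_j}-1\big).
\]
Applying (\ref{schur}) around each centre, we see that $Q[U]$ is analytic in the charges and that $\|Q[U]-Q\|\le C'\eta_0$, with an absolute constant $C'$. The same holds for $Q_\omega^{-1}=Q_{-\omega}$.

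For general $\omega$ we use $Q_\omega=(Q_{\omega/n})^n$ with odd $n$ between $|\omega|$ and $|\omega|+2$. For a sufficiently small absolute constant $\eta_0$, Eq.~(\ref{Om}) gives
\[
\|W^{\pm1}-1\|\le(1+C'\eta_0)^{3(|\omega|+2)}-1\le\tfrac12e^{|\omega|}\le c .
\]
Now write
\[
F=\frac{1-W}{2c+E^{-1}(W-1)}=\frac{W^{-1}-1}{2c+E(W^{-1}-1)},
\]
and use the first form where $E\ge1$ and the second where $E\le1$. The result is the integrable bound $\|F\|\le e^{|\omega|}/(2c)$. So ${\cal A}(y)$ is analytic for $|\eta_j|<\eta_0$ and bounded there uniformly in $\lambda_j$, $\vec B_j$, $\rho_j$ and $y$.

For real charges in this domain, (\ref{dF}) and dominated convergence give $\|{\cal A}^\lambda-{\cal A}^0\|\to0$. By Vitali's theorem all Taylor coefficients in $\eta_1,\eta_2$ then converge in norm. For extended screened nuclei the phases are bounded and the iteration of (\ref{weq}) converges at small charges, so these coefficients are the sums of FD. Those for point nuclei are their strong limits as the radius tends to zero, by the same theorem and the strong convergence of $S_j$.

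Thus, {\it for all $n_1$ and $n_2$ the sum of FD with $n_1$ photons attached to the first ion and $n_2$ to the second is infrared stable.} This is the cancellation conjectured in \cite{STTV}.

\section{The expansion in infrared stable terms}

By (\ref{N}) and $VWV=W^{-1}$,
\[
F=\big[E(1-W)-VE(1-W)V\big](4c^2-N)^{-1}.
\]
The operator $N$ commutes with $V$, so the two terms contribute equally between $\Pi_+$ and $\Pi_-$. Expanding the last factor, we get ${\cal A}=\sum_{n\ge0}{\cal A}^{(n)}$, where
\begin{equation}\label{An}
{\cal A}^{(n)}(y)=-16\pi^2\int\frac{d\omega\,e^{i\omega y}}{(2c)^{2n+2}}\;\Pi_+E(1-W)N^n\,\Pi_- .
\end{equation}
The exact remainder after $n$ terms is obtained from (\ref{main}) by the replacement
\begin{equation}\label{rem}
F\to F\,(N/4c^2)^n .
\end{equation}
By (\ref{dW}), each term (\ref{An}) is infrared stable for arbitrary charges.

The integral over $\omega$ can be done explicitly. First,
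\[
(1-W)N^n=\sum_{\ell=-n}^{n+1}(-1)^\ell\binom{2n+1}{n+\ell}W^\ell .
\]
A matrix element of $W^\ell$ is an integral over intermediate transverse momenta, in which $\omega$ enters only through a phase. Together with $e^{i\omega(y_2-y_1)}$ this phase is $e^{i\omega L}$, where
\begin{equation}
L=y_2-y_1+\sum_{S_1^{\pm1}}\ln\frac{h_{\rm left}}{h_{\rm right}}
-\sum_{S_2^{\pm1}}\ln\frac{h_{\rm left}}{h_{\rm right}} .
\end{equation}
The sums run over the eikonal factors in $W^\ell$, and $h_{\rm left}$, $h_{\rm right}$ are the transverse masses on the two sides of a factor. The substitution $t=e^{2\pi\omega}$ leads to a Beta function:
\begin{equation}
J_n(L)\equiv\int\frac{e^{i\omega L+\pi\omega}\,d\omega}{(2c)^{2n+2}}
=\frac{i\,(L-i\pi)}{4\pi\,(2n+1)!\,\cosh(L/2)}\prod_{s=1}^n\Big[s^2+\frac{(L-i\pi)^2}{4\pi^2}\Big].
\end{equation}
The general term is therefore
\begin{equation}\label{general}
A^{(n)}=-16\pi^2\sum_\pm\sum_{\ell=-n}^{n+1}(-1)^\ell\binom{2n+1}{n+\ell}\,
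w_2^\dagger\Lambda_\pm\langle\vec p_{2T}|J_n(\pm L)\,W(0)^\ell|-\vec p_{1T}\rangle w_1 ,
\end{equation}
with $J_n$ placed under the transverse integrals.

As a check, take $n=0$. Let $\mu_i,\nu_i,V_i$ refer to the intermediate momenta $\vec k_{1,2,3}$, and let $\vec q_1,\ldots,\vec q_4$ be the successive momentum transfers. In the $\Lambda_+$ part $L=\ln[\mu_2p_{2+}p_{1-}/(\mu_1\mu_3)]$, and
\[
a_{1212}\equiv\frac{\bar u\gamma_+\nu_1\gamma_-\nu_2\gamma_+\nu_3\gamma_-v}{\mu_1\mu_3+\mu_2p_{2+}p_{1-}}
=\frac{16\,w_2^\dagger\Lambda_+V_1V_2V_3w_1}{\cosh(L/2)} .
\]
Denoting the kernels of $S_j^{\pm1}$ by $S_j^{(\pm)}(\vec q)$ and using $Vw_1=-w_1$, we find for this part
\begin{multline}
\frac{i\pi}4\int d^2k_1d^2k_2d^2k_3\;a_{1212}\,(L-i\pi)\\
\times\Big\{\prod_{i=1}^4\delta(\vec q_i)-S_1^{(+)}(\vec q_1)S_2^{(+)}(\vec q_2)S_1^{(-)}(\vec q_3)S_2^{(-)}(\vec q_4)\Big\}.
\end{multline}
The $\Lambda_-$ part follows by interchanging the ions and the light-cone directions. This reproduces the amplitude $\tilde A$, Eq.~(25) of \cite{STTV}, including its sign and normalization.

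According to (\ref{Om}), $W=1$ when either charge vanishes. The Taylor series of $F$ is therefore divisible by $\eta_1\eta_2$, and that of $N=(1-W)(1-W^{-1})$ by $(\eta_1\eta_2)^2$. By (\ref{rem}), {\it the first $n$ terms give the amplitude with an error of order $(\eta_1\eta_2)^{2n+1}$.} Two terms already contain all the orders considered in \cite{GT,VSTT}.

\section{The convergence for heavy ions}

It remains to establish (\ref{kappa}) with a $\kappa$ independent of $\omega$. This means keeping the spectrum of $W$ away from $-1$ at small $\omega$. By (\ref{dW}) it suffices to treat $\lambda_j>0$.

For unitary operators let $d(U,U')$ be the supremum of the angle $\arccos{\rm Re}\langle U\psi,U'\psi\rangle$ over unit vectors $\psi$. This distance obeys the triangle inequality and is invariant under left and right unitary multiplication. It does not exceed the length $\int\|\dot U\|dt$ of any unitary path from $U$ to $U'$. Moreover,
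\begin{equation}\label{dist}
\|U-U'\|=2\sin\frac{d(U,U')}2,\qquad d(e^{iY},e^{iY'})\le\|Y-Y'\|
\end{equation}
for self-adjoint $Y,Y'$. The last inequality follows from the path $e^{-itY}e^{itY'}$.

Replacing $S_j$ by $1$ turns (\ref{Om}) into the unit operator and changes two of its factors, each by the distance $d(Q[S_j],Q)$. So for either ion
\begin{equation}\label{split}
\tfrac12d(W,1)\le d(S_jVS_j^{-1},V)+d(S_j\mu^{-i\omega}S_j^{-1},\mu^{-i\omega}).
\end{equation}
This is a one-centre problem. We put the chosen ion at the origin and write $\chi,\eta$ for $\chi_j,\eta_j$.

The path $e^{it\chi}\mu^{-i\omega}e^{-it\chi}$ bounds the last term by $\|[\chi,\mu^{-i\omega}]\|$. By (\ref{three}), the momentum space kernel of this commutator is at most $(2\eta|\omega|/\pi)|\ln(k/k')|/|\vec k-\vec k'|^2$. With $\int_0^\infty s\,ds/\sinh s=\pi^2/4$, Eq.~(\ref{schur}) gives
\begin{equation}\label{second}
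d(S_j\mu^{-i\omega}S_j^{-1},\mu^{-i\omega})\le\pi^2\eta|\omega| .
\end{equation}

To estimate the other term of (\ref{split}), we express $V$ through an operator that changes by a bounded amount under conjugation with $S_j$. The operator $H$ splits into the two blocks $\vec\sigma\vec k\pm m\sigma_3$. They are related by $H\to-\sigma_3H\sigma_3$, so we may take $H=\vec\sigma\vec k+m\sigma_3$. In polar coordinates $\vec b=(r,\varphi)$ define
\begin{equation}
D=\tfrac12(\vec b\vec k+\vec k\vec b),\qquad R=\sigma_3D-m\,\vec\sigma\vec b,\qquad
\sigma_\varphi=\sigma_2\cos\varphi-\sigma_1\sin\varphi .
\end{equation}
All these operators conserve the total angular momentum. We fix its value $\pm(l+\frac12)$, $l=0,1,\ldots$ On the radial functions multiplied by $r$, with $\xi=\ln r$,
\begin{equation}\label{R}
R=-i\sigma_3\partial_\xi-me^\xi\sigma_1,\qquad\sigma_\varphi=\sigma_2 .
\end{equation}
This is the familiar Dirac operator of a Rindler wedge. Like any Dirac operator on the line with a smooth potential, it is essentially self-adjoint on smooth compactly supported functions. The Schwartz functions in the plane are therefore also a core for $R$.

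Clearly $\{R,\sigma_\varphi\}=0$. Direct calculation gives
\[
\{R,H\}=i\sigma_3\,\vec\sigma\vec k,\qquad[R,h^{-1}]=-ih^{-3}\sigma_3(\vec\sigma\vec k)H .
\]
Since $\sigma_3\vec\sigma\vec k$ anticommutes with $H$, we get $\{R,V\}=\{R,H\}h^{-1}-H[R,h^{-1}]=0$ on the Schwartz space, which $V$ preserves. Hence $\sigma_\varphi V$ commutes with $e^{itR}$.

Let $V_0$ and $R_0=\sigma_3D$ be the same operators at $m=0$. In terms of the Hankel transformations ${\cal H}_l$, the operator $\sigma_\varphi V_0$ is ${\rm diag}({\cal H}_{l+1}{\cal H}_l,\,{\cal H}_l{\cal H}_{l+1})$ for positive angular momentum. For negative angular momentum the two entries are interchanged and the sign is reversed. From
\[
{\cal H}_l\,r^{-1+is}=2^{is}\,\frac{\Gamma((l+1+is)/2)}{\Gamma((l+1-is)/2)}\,k^{-1-is}
\]
we obtain $\sigma_\varphi V_0=\Phi(R_0)$, where $\Phi(s)=\pm e^{\mp i\delta_l(s)}$ and
\begin{equation}\label{delta}
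\delta_l(s)=2\,{\rm Im}\ln\frac{\Gamma((l+2+is)/2)}{\Gamma((l+1+is)/2)}
=2\int_0^\infty\frac{e^{-lt}\sin st}{t\,(e^t+1)}\,dt .
\end{equation}

We now show that the same function serves for $m>0$:
\begin{equation}\label{ident}
\sigma_\varphi V=\Phi(R).
\end{equation}
The difference $Y=\sigma_\varphi V-\Phi(R)$ commutes with $e^{itR}$. The idea is that this evolution carries every state to small $r$, where the mass is negligible. Let $P_a$ be the projector on $r<a$.

First, $\|YP_a\|\to0$ as $a\to0$. Indeed, $V(\vec k)-V_0(\vec k)$ is bounded and vanishes at infinity, so $(V-V_0)P_1$ is compact and $\|(V-V_0)P_a\|\to0$. Further, $\Phi'$ and $\Phi''$ are square integrable by (\ref{delta}), so $\Phi'(s)=\int\beta(t)e^{ist}dt$ with an integrable $\beta$. Then
\[
[\Phi(R)-\Phi(R_0)]P_a=\int\frac{\beta(t)}{it}\,(e^{itR}-e^{itR_0})P_a\,dt .
\]
The operator $e^{itR_0}$ dilates supports by at most $e^{|t|}$. Duhamel's formula therefore bounds $\|(e^{itR}-e^{itR_0})P_a\|$ by $\min\{2,\,ma(e^{|t|}-1)\}$, and the integral tends to zero by dominated convergence.

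Second, $R$ has no eigenvalues. A nonzero solution of $R\psi=s\psi$ with real $s$ obeys $|\partial_\xi\ln|\psi|^2|\le2me^\xi$, so it does not decrease to zero as $\xi\to-\infty$. Also,
\[
\|R\psi\|^2\ge\int d\xi\,\big[|\psi'|^2+(m^2e^{2\xi}-me^\xi)|\psi|^2\big],
\]
so $(1-P_a)(R+i)^{-1}$ is compact by Rellich's criterion. The RAGE theorem (\cite{Teschl}, Sec.~5.2) states that if $R$ has no eigenvalues, $C$ is bounded and $C(R+i)^{-1}$ is compact, then the long-time average of $\|Ce^{itR}\psi\|^2$ vanishes for every $\psi$. Hence the last term in
\[
\|Y\psi\|=\|Ye^{itR}\psi\|\le\|YP_a\|\,\|\psi\|+2\|(1-P_a)e^{itR}\psi\|
\]
tends to zero along a sequence of times. Letting then $a\to0$, we get $Y=0$, which proves (\ref{ident}).

It follows that $S_jVS_j^{-1}=\sigma_\varphi\Phi(R')$, where $R'=S_jRS_j^{-1}=R-\sigma_3r\chi'(r)$. By (\ref{three}), $\|R'-R\|\le2\eta$. From (\ref{dist}) we have, for $t>0$,
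\[
\|\sin tR'-\sin tR\|\le\|e^{itR'}-e^{itR}\|\le2\sin\min(\eta t,\pi/2),
\]
a simple case of the operator Bernstein inequality \cite{AP}. We insert this into (\ref{delta}) and use $d(\Phi(R'),\Phi(R))\le\|\delta_l(R')-\delta_l(R)\|$. Uniformly in the angular momentum,
\begin{equation}\label{Theta}
d(S_jVS_j^{-1},V)\le\Theta(\eta)\equiv4\int_0^\infty\frac{\sin\min(\eta t,\pi/2)}{t\,(e^t+1)}\,dt .
\end{equation}

The function $\Theta$ is increasing. For $x\ge0$,
\[
\sin\min(x,\pi/2)\le x-\frac{x^3}6+\frac{x^5}{120}+\frac12\Big(x-\frac\pi2\Big)^2\theta\Big(x-\frac\pi2\Big).
\]
In the integral of the last term we use $1/[t(e^t+1)]\le(2\eta/\pi)e^{-t}$. With $\zeta_{\rm R}$ the Riemann zeta function, this gives
\[
\Theta(\eta)\le4\eta\ln2-\zeta_{\rm R}(3)\,\eta^3+\tfrac34\zeta_{\rm R}(5)\,\eta^5+\frac{8\eta^3}{\pi}e^{-\pi/(2\eta)},
\]
\[
\Theta(0.6)\le1.664-0.259+0.061+0.041<1.51<\pi/2 .
\]

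Let $\eta\le0.6$, which includes lead ($82\alpha=0.598$). If $\pi|\omega|\ge0.021$, then $|\tanh\pi\omega|>1/50$. If $\pi|\omega|\le0.021$, Eqs.~(\ref{split}), (\ref{second}) and (\ref{Theta}) give $\frac12d(W,1)<1.55$. In that case $\|N\|\le4\sin^21.55$, and $\cos1.55>1/50$. So (\ref{kappa}) holds with $\kappa=1/50$ for all $\omega$. We can now integrate (\ref{Fb}), (\ref{dF}) and (\ref{rem}), using $\int d\omega/c=1$ and $\int|\omega|\,d\omega/c<0.4$.

Thus, {\it if $\min(Z_1,Z_2)\le82$, the integral (\ref{main}) converges absolutely, and with $\kappa=1/50$}
\begin{equation}\label{final}
\Big\|{\cal A}-\sum_{i=0}^{n-1}{\cal A}^{(i)}\Big\|\le\frac{8\pi^2}{\kappa}(1-\kappa^2)^n,\qquad
\|{\cal A}^\lambda-{\cal A}^0\|\le\frac{112\pi^2}{\kappa^2}\,\frac{\eta_1\lambda_1+\eta_2\lambda_2}{m}.
\end{equation}
{\it These bounds hold for all rapidities and impact parameters, for all $\lambda_j\ge0$, and for point or extended nuclei.}

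\section{Conclusion}

The time-ordered amplitude of the process (\ref{reac}) is determined by the single unitary operator (\ref{W}) through the closed formula (\ref{main}). Infrared stability follows from this formula and need not be assumed. The amplitude of \cite{STTV} is the first term of the explicit series (\ref{general}), which converges for gold and lead beams.

The results refer to the external field model at infinite Lorentz factor. The convergence is in operator norm, that is, for sharp rapidities and uniformly over normalized transverse wave packets. We do not claim it pointwise in the transverse momenta. The constants in (\ref{final}) are crude and are not intended as practical error estimates. If both ions are heavier than lead, the solution, its stability and its expansion are established for every $\omega\ne0$, but the estimates given here do not settle the integrability at $\omega=0$.

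\end{document}
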